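\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\ot}{\otimes}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}

\title{Rectifying Partial Algebras by Adjoining a Homotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wilson showed in \cite{W} that a partial algebra over a projective operad of
chain complexes is functorially quasi-isomorphic to an algebra. We give a short
proof of this theorem that uses no simplicial objects and no shuffle map. We
adjoin one operator of degree one to the free algebra, and define a differential
by requiring this operator to be a homotopy between the identity and evaluation.
The algebra so obtained is free as a graded algebra.
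\end{abstract}

\maketitle

\section{Introduction}

In a partial algebra, the operations with $n$ inputs are defined only on a
quasi-isomorphic subcomplex of the $n^{th}$ tensor power. Kriz and May \cite{KM}
showed how to replace partial algebras of simplicial modules by algebras. Wilson
\cite{W} did the same for chain complexes, the case needed for McClure's
intersection pairing \cite{JM}. Basterra and Mandell \cite[Theorem 2.8]{BM} give
a version for spectra. All of these proofs use the two-sided simplicial bar
construction. For complexes this has a cost, since totalization does not commute
with tensor products. The proof in \cite{W} needs one system of domains for the
simplicial object, another for its total complex, and the shuffle map to pass
between them and to define the actions.

Here we prove Wilson's theorem directly. Everything takes place inside one free
algebra carrying an extra operator $s$, and the actions are restrictions of the
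action on that algebra. The differential is defined by the equation
\[
Ds+sD=1-\varphi,
\]
where $\varphi$ is evaluation, so the complex we build is a resolution by
construction. The remaining work is to check that $D$ respects the domain, which
is a short induction, and that two inclusions are quasi-isomorphisms.

Defining a differential recursively from a contraction is classical for the bar
resolution of a module \cite[Chapter X]{ML}. Chuang and King
\cite[Section 3]{CK} use it to resolve associative algebras, and our proof that
$D^2=0$ follows theirs. Chuang and Lazarev \cite{CL} adjoin to an operad an
operator $s$ and an idempotent $t$ with $ds=1-t$. From \cite{KM} and \cite{W} we
keep the shape of the zigzag, and the idea of obtaining an algebra by dropping
the domain condition at the root of a tree. Our contribution is to carry out the
recursion in a partial algebra, where it replaces the simplicial argument.

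\section{Preliminaries}

Fix a Dedekind ring $R$. Complexes are $\mathbb{Z}$-graded and may be unbounded,
differentials have degree $-1$, and tensor products of maps obey the Koszul sign
rule. A complex is flat if it is flat, or equivalently torsion free, in each
degree. Following \cite{JM}, we call a subcomplex \emph{full} if its inclusion is
a quasi-isomorphism. By the K\"unneth theorem, if $X'\subset X$ and $Y'\subset Y$
are full subcomplexes of flat complexes, then $X'\ot Y'$ is a full subcomplex of
$X\ot Y$.

Let $\cO$ be an operad of complexes, with unit $1$ and composition $\gamma$, see
\cite{KM}. No condition is placed on $\cO(0)$ or $\cO(1)$ beyond the one in
Definition~\ref{defn:flat} below. The next two definitions are those of \cite{W}.

\begin{defn} \label{defn:domain}
A domain $A_*$ in a flat complex $A$ consists of full, $\Sigma_n$-stable
subcomplexes $A_n\subset A^{\ot n}$, for $n\geq 0$, such that $A_1=A$ and
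$A_{m+n}\subset A_m\ot A_n$.
\end{defn}

It follows that $A_0=R$ and that
$A_{n_1+\dots+n_k}\subset A_{n_1}\ot\dots\ot A_{n_k}$.

\begin{defn} \label{defn:partial}
A partial $\cO$-algebra is a domain $A_*$ with chain maps
$\Theta_n:\cO(n)\ot_{\Sigma_n}A_n\to A$. Writing $\theta_o=\Theta_n(o\ot-)$, we
require, for all $o\in\cO(k)$ and $o_i\in\cO(n_i)$, that
\begin{enumerate}
\item $\theta_1$ is the identity;
\item $\theta_{o_1}\ot\dots\ot\theta_{o_k}$ carries $A_{n_1+\dots+n_k}$ into
$A_k$;
\item $\theta_o\circ(\theta_{o_1}\ot\dots\ot\theta_{o_k})
=\theta_{\gamma(o;o_1,\dots,o_k)}$ on $A_{n_1+\dots+n_k}$.
\end{enumerate}
\end{defn}

A morphism is a chain map $f:A\to A'$ whose tensor powers carry $A_n$ into $A'_n$
and commute with the actions. It is a quasi-isomorphism if $f$ is one, and then
so are all the maps $A_n\to A'_n$. An algebra is a partial algebra with
$A_n=A^{\ot n}$, and in an algebra we write $o(y)$ for $\theta_o(y)$.

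A symmetric sequence $M$ consists of complexes $M(n)$ of right
$R[\Sigma_n]$-modules, for $n\geq0$. For a complex $X$ we put
\[
M\boxtimes X=\bigoplus_{n\geq0}M(n)\ot_{\Sigma_n}X^{\ot n},
\]
so $\cO\boxtimes X$ is the free algebra on $X$. Recall the tensor and composition
products of symmetric sequences \cite[Chapter 2]{F}:
\[
(M\ot N)(n)=\bigoplus_{p+q=n}
\mathrm{Ind}_{\Sigma_p\times\Sigma_q}^{\Sigma_n}\bigl(M(p)\ot N(q)\bigr),
\qquad
\cO\boxtimes M=\bigoplus_{k\geq0}\cO(k)\ot_{\Sigma_k}M^{\ot k}.
\]
They satisfy $(M\ot N)\boxtimes X=(M\boxtimes X)\ot(N\boxtimes X)$ and
$(\cO\boxtimes M)\boxtimes X=\cO\boxtimes(M\boxtimes X)$. We write $I$ for the
sequence with $I(1)=R$ and $I(n)=0$ otherwise.

\begin{defn} \label{defn:flat}
A symmetric sequence $M$ is \emph{$\Sigma$-flat} if each functor
$M(n)\ot_{\Sigma_n}-$, on complexes of $R[\Sigma_n]$-modules, preserves
injections and quasi-isomorphisms.
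\end{defn}

This holds when each $M(n)$ is a projective $R[\Sigma_n]$-module, by which we mean
a bounded below complex of projectives or, more generally, a retract of a semifree
complex. It is in this form that projectivity is used in \cite[Section 3.2]{W}.
Remark~\ref{rmk:unbounded} shows that the theorem would be false if arbitrary
unbounded complexes of projectives were allowed.

\section{Main Result}

\begin{thm}[Wilson \cite{W}] \label{thm:main}
Let $\cO$ be an operad of complexes in which each $\cO(k)$ is a projective
$R[\Sigma_k]$-module, or more generally any $\Sigma$-flat operad. To each partial
$\cO$-algebra $A_*$ one can functorially assign a partial $\cO$-algebra $B_*$ and
an $\cO$-algebra $W$, with natural quasi-isomorphisms of partial $\cO$-algebras
\[
A_*\xleftarrow{\ \varphi\ }B_*\xrightarrow{\ \delta\ }W .
\]
\end{thm}

The plan is as follows. We construct an algebra $F$ with an operator $s$, and
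subcomplexes $B\subset W\subset F$. The map $\delta$ is the inclusion, and
$\varphi$ is evaluation. At first these complexes carry only the differential $d$
coming from $\cO$ and $A$. We then add a term to $d$ which makes $s$ a homotopy
from the identity of $B$ to $\varphi$. For instance, if $o\in\cO(n)$ and
$x\in A_n$ are cycles, the new boundary of $s(o(x))$ is the difference between
the formal product $o(x)$ and its given value $\theta_o(x)$.

\subsection{The algebra $F$}

Let $sX$ denote the suspension of a complex $X$, with $d(sx)=-s(dx)$. Put
$F^{(0)}=0$ and $F^{(r+1)}=\cO\boxtimes(A\oplus sF^{(r)})$. Each of these is a
direct summand of the next, and their union is an $\cO$-algebra $F$ with
\[
F=\cO\boxtimes(A\oplus sF).
\]
The inclusions of the generators give a chain map $A\to F$, and an operator
$s:F\to F$ of degree one with $ds=-sd$. We grade $F$ and its tensor powers by
\emph{weight}, the number of occurrences of $s$. The differential $d$ preserves
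weight, and the weight zero part of $F$ is $\cO\boxtimes A$.

A \emph{word} is an expression for a map $A^{\ot n}\to F$ built by the following
rules. The map $A\to F$ is a word. If $t$ is a word, so is $s\circ t$. If
$t_1,\dots,t_k$ are words and $o\in\cO(k)$ is homogeneous, with $k\geq0$, then
$o\circ(t_1\ot\dots\ot t_k)$ is a word. A word without $s$ acts as a single
element of $\cO(n)$, and a word containing $s$ takes values in positive weight.

Let $B_k\subset F^{\ot k}$ be the span of the elements
\begin{equation} \label{eq:span}
(t_1\ot\dots\ot t_k)(x),\qquad x\in A_n,
\end{equation}
where the $t_i$ are words with $n$ inputs in all. Put $B=B_1$.

\begin{lem} \label{lem:full}
The complex $F$ is flat, and $B_k$ is a full subcomplex of $F^{\ot k}$.
\end{lem}

\begin{proof}
For any complex $X$ of $R[\Sigma_n]$-modules we have
\begin{align*}
(M\ot N)(n)\ot_{\Sigma_n}X
&=\bigoplus_{p+q=n}M(p)\ot_{\Sigma_p}\bigl(N(q)\ot_{\Sigma_q}X\bigr),\\
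(\cO\boxtimes M)(n)\ot_{\Sigma_n}X
&=\bigoplus_{k\geq0}\cO(k)\ot_{\Sigma_k}
\bigl(M^{\ot k}(n)\ot_{\Sigma_n}X\bigr).
\end{align*}
So $\Sigma$-flat sequences are closed under $\ot$ and $\cO\boxtimes-$, as they are
under sums, suspension and increasing unions. Let $\cP$ be the union of the
sequences $\cP^{(0)}=0$ and $\cP^{(r+1)}=\cO\boxtimes(I\oplus s\cP^{(r)})$. Then
$\cP^{\ot k}$ is $\Sigma$-flat and $F=\cP\boxtimes A$. Hence
\[
\bigoplus_n\cP^{\ot k}(n)\ot_{\Sigma_n}A_n\longrightarrow
\bigoplus_n\cP^{\ot k}(n)\ot_{\Sigma_n}A^{\ot n}=F^{\ot k}
\]
is an injective quasi-isomorphism. Its image is $B_k$, because $\cP^{\ot k}(n)$ is
spanned by the $\Sigma_n$-translates of tensor products of words, and $A_n$ is
$\Sigma_n$-stable. Finally, multiplication by a nonzero scalar is injective on
each $A^{\ot n}$, hence on $\cP\boxtimes A$, so $F$ is flat.
\end{proof}

\subsection{The partial algebra $B_*$ and the algebra $W$} \label{sec:BW}

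By \eqref{eq:span} and Definition~\ref{defn:domain}, $B_k$ is $\Sigma_k$-stable
and $B_{k+l}\subset B_k\ot B_l$. In particular $B_k\subset B^{\ot k}$.

Write $f_{(i)}=1^{\ot(i-1)}\ot f\ot1\ot\dots\ot1$, and call the maps $s_{(i)}$ and
$o_{(i)}$ between tensor powers of $F$ \emph{moves}. Up to sign, a move takes a
tensor product of words to another one, so moves preserve $B_*$. Conversely, each
element \eqref{eq:span} is obtained from $\pm x$ by finitely many moves. A map
$o_1\ot\dots\ot o_k$ is a composite of moves, so the action of $\cO$ on $F$,
restricted to $B_*$, satisfies condition (2) of Definition~\ref{defn:partial}. It
inherits conditions (1) and (3) from $F$.

Now let
\[
W=\cO\boxtimes(A\oplus sB).
\]
By Lemma~\ref{lem:full} and the $\Sigma$-flatness of $\cO$, this is a full
subcomplex of $F$, and it is a subalgebra. It contains $A$ and $sB$, and therefore
contains $t(A_n)$ for every word $t$, by induction on $t$. So $B\subset W$. Since
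$B_k$ and $B^{\ot k}$ are both full in $F^{\ot k}$, and $B$ and $W$ are both full
in $F$, we conclude that
\begin{equation} \label{eq:incl}
B_k\subset B^{\ot k}\quad\text{and}\quad B\subset W
\quad\text{are quasi-isomorphisms for } d.
\end{equation}

One may picture a word as a tree, with vertices labeled by $\cO$ and an $s$ on
each internal edge. In $B$ the labels of all the leaves must lie jointly in the
domain. In $W$ this is required only of each branch above the root vertex
separately.

\subsection{The evaluation map}

The weight zero part of $B$ is $\bigoplus_n\cO(n)\ot_{\Sigma_n}A_n$. Let
$\varphi:B\to A$ be given by the maps $\Theta_n$ in weight zero, and by zero in
positive weight. The composite $A\to B\to A$ is the identity, so we regard $A$ as
a subcomplex of $B$. Then
\[
\varphi d=d\varphi,\qquad \varphi\varphi=\varphi,\qquad \varphi s=0.
\]

\begin{lem} \label{lem:eval}
For $y\in B_k$ and $o\in\cO(k)$ we have
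\[
\varphi_{(i)}y\in B_k,\qquad \varphi^{\ot k}y\in A_k,\qquad
\varphi(o(y))=\theta_o(\varphi^{\ot k}y).
\]
\end{lem}

\begin{proof}
Take $y$ as in \eqref{eq:span}. If $t_i$ contains $s$, then $\varphi_{(i)}y=0$.
Otherwise $t_i$ is an operation $o_i$, and
\[
\varphi_{(i)}y=\pm(t_1\ot\dots\ot t_{i-1}\ot1\ot t_{i+1}\ot\dots\ot t_k)(x'),
\qquad x'=(1\ot\dots\ot\theta_{o_i}\ot\dots\ot1)(x).
\]
The element $x'$ lies in $A_*$ by Definition~\ref{defn:partial}(2), which proves
the first claim. If some $t_i$ contains $s$, then $\varphi^{\ot k}y$ and
$\varphi(o(y))$ are zero. If none does, the other two claims are conditions (2)
and (3) of Definition~\ref{defn:partial}.
\end{proof}

\subsection{The differential}

Since $W$ is free, any linear map $\partial:A\oplus sB\to F$ of degree $-1$
extends uniquely to a derivation $\partial:W\to F$. This means that
$\partial(o(y))=(-1)^{|o|}o(\partial y)$, where $\partial$ acts on tensor powers
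as $\sum_i\partial_{(i)}$. We define $\partial$ by
\begin{equation} \label{eq:rec}
\partial a=0,\qquad \partial(sb)=b-\varphi b-s\,\partial b
\qquad(a\in A,\ b\in B).
\end{equation}
This is a recursion on weight, since $b$ lies in $W$ and involves only generators
of smaller weight than $sb$. By the same recursion, $\partial$ lowers weight by
one.

\begin{lem} \label{lem:diff}
If $y\in B_k$, then $\partial y\in B_k$ and $\varphi^{\ot k}\partial y=0$.
\end{lem}

\begin{proof}
Both claims hold for $y\in A_k$, where $\partial y=0$. So it suffices to show that
if they hold for $y\in B_k$, then they hold for the result of applying a move to
$y$. We have
\[
\partial\,o_{(i)}y=(-1)^{|o|}o_{(i)}\partial y,\qquad
\partial\,s_{(i)}y=y-\varphi_{(i)}y-s_{(i)}\partial y.
\]
Both right hand sides lie in $B_*$, because moves and $\varphi_{(i)}$ preserve
$B_*$. Now apply $\varphi$ to every tensor factor. By Lemma~\ref{lem:eval} the
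first expression gives $\pm(\theta_o)_{(i)}\varphi^{\ot k}\partial y=0$. The
second gives zero because $\varphi\varphi=\varphi$ and $\varphi s=0$.
\end{proof}

In particular $\partial$ sends the generators of $W$ into $B$, so it preserves
$W$. Put $D=d+\partial$. Then $D$ preserves $W$ and each $B_k$, agrees with $d$ on
$A$, and satisfies $D(o(y))=(do)(y)+(-1)^{|o|}o(Dy)$. On $B$,
Lemma~\ref{lem:diff} and \eqref{eq:rec} give
\begin{equation} \label{eq:htpy}
\varphi D=D\varphi,\qquad Ds+sD=1-\varphi.
\end{equation}
Thus $D$ commutes with $Ds+sD$, which says that $D^2s=sD^2$ on $B$. As $D^2$ is a
derivation of $W$ that vanishes on $A$, induction on weight shows that $D^2=0$.
Hence $(W,D)$ is an $\cO$-algebra.

\subsection{The two quasi-isomorphisms}

We claim that the inclusions \eqref{eq:incl} are also quasi-isomorphisms for $D$.
Let $Q$ be either $B^{\ot k}/B_k$ or $W/B$. It is graded by weight and acyclic for
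$d$. If $z\in Q$ is a $D$-cycle, then its component of highest weight is a
$d$-cycle, and so equals $du$ for some $u$ of that weight. Replacing $z$ by $z-Du$
lowers the highest weight. Weights are nonnegative, so after finitely many steps
we reach zero. Thus $Q$ is acyclic for $D$.

From now on $B_*$ and $W$ carry the differential $D$. By the claim and
subsection~\ref{sec:BW}, $B_*$ is a domain and a partial $\cO$-algebra, with
action restricted from $W$, and the inclusion $\delta:B_*\to W$ is a
quasi-isomorphism of partial $\cO$-algebras. By Lemma~\ref{lem:eval} and
\eqref{eq:htpy}, $\varphi:B_*\to A_*$ is a morphism of partial $\cO$-algebras, and
the inclusion $A\subset B$ is a chain homotopy inverse to it.

Finally, a morphism $A_*\to A'_*$ induces a map of algebras $F\to F'$ commuting
with $s$. It carries $B_k$ into $B'_k$ and $W$ into $W'$. It commutes with
$\varphi$, and so with $D$ by \eqref{eq:rec}. This proves Theorem~\ref{thm:main}.
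\qed

\section{Applications}

Let $M$ be a compact oriented PL manifold of dimension $m$, and let $C$ be its
complex of PL chains with degrees lowered by $m$. McClure \cite{JM} proved that
chains in general position form a domain in $C$, and that intersection makes this
domain a partial algebra over the commutative operad. Let $\cE$ be an
$E_\infty$-operad, so that each $\cE(k)$ is a free $\mathbb{Z}[\Sigma_k]$-resolution
of $\mathbb{Z}$. As in \cite[Section 4]{W}, we pull the structure back to $\cE$.
Theorem~\ref{thm:main} then gives an $\cE$-algebra
\[
W=\cE\boxtimes(C\oplus sB)
\]
quasi-isomorphic to $C$, whose product on homology is the intersection product.

Over a field of characteristic zero every operad is $\Sigma$-flat. So a partial
commutative algebra $A_*$ over such a field is naturally quasi-isomorphic to the
free graded commutative algebra on $A\oplus sB$, with differential $D$.

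We end with the example that explains our reading of the word ``projective''. It
is not used above.

\begin{rmk} \label{rmk:unbounded}
Let $R=\mathbb{F}_2$ and $\Sigma_2=\{1,\tau\}$. Let $T$ be the complex of free
$R[\Sigma_2]$-modules with a generator $e_i$ in degree $-i$ for each $i\geq0$, and
$de_i=e_{i+1}(1+\tau)$. Take $\cO(1)=R$, $\cO(2)=T$, and $\cO(k)=0$ otherwise. The
cycle $\mu=e_0(1+\tau)$ spans a full subcomplex of $T$. It defines a product on
the homology of any partial algebra, and morphisms preserve this product. In an
algebra all squares vanish, since $\mu(x\ot x)=2e_0(x\ot x)$.

Let $V$ be the simplicial chain complex of the simplex with vertices
$v_0,v_1,\dots$, and let $V_n\subset V^{\ot n}$ be spanned by the tensor products
of pairwise disjoint faces. Coning the $n$ factors of a cycle to $n$ distinct
unused vertices shows that $V_n$ has the homology of a point, so $V_*$ is a
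domain. Put $K=T\ot_{\Sigma_2}V_2$ and $A=V\oplus K$, and let $A_n$ be the sum of
all $\Sigma_n$-translates of the complexes $V_p\ot K^{\ot(n-p)}$. Let $T$ act on
$V_2$ by the tautological map to $K$, and on the other summands of $A_2$ by zero.
This makes $A_*$ a partial algebra. Since $V_2$ is bounded below and free over
$R[\Sigma_2]$, the map $R\mu\ot_{\Sigma_2}V_2\to K$ is a quasi-isomorphism.
Therefore $[v_0]^2=[\mu\ot v_0\ot v_1]$ is nonzero, and $A_*$ is not
quasi-isomorphic to any algebra.
\end{rmk}

\end{document}
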